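\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bphi}{\bar\phi}

\title{A short proof of the stability of partially congested travelling waves for the extended Aw-Rascle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended Aw-Rascle system has travelling waves which join a congested state to a free state, and along which the viscosity is unbounded. Del\'eage and Mehmood showed that these waves are nonlinearly stable. We give a short proof of their result which does not linearise the equation. The relative perturbation of the specific volume and the perturbation of the velocity solve parabolic equations with the same principal part, and one elementary $H^1$ estimate controls both. The contraction argument, the commutator estimates and the semigroup construction of the original proof become unnecessary, as do two of its assumptions on the data.
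\end{abstract}

\section{Introduction}

\subsection{Presentation of the model}

This paper concerns the one-dimensional system
\begin{equation}\label{AR}
\partial_t\rho+\partial_y(\rho u)=0,\qquad
\partial_t(\rho w)+\partial_y(\rho uw)=0,\qquad
w=u+\epsilon\,\partial_y\Big(\frac{\rho}{1-\rho}\Big)^{\gamma},
\end{equation}
where $\epsilon>0$ and $\gamma\ge1$. The unknowns are the density $\rho<1$, the velocity $u$ and the desired velocity $w$. It is a variant of the traffic model of Aw and Rascle \cite{AR}, and can also be read as a pressureless Navier-Stokes system whose viscosity blows up at $\rho=1$. Systems of this type describe lubricated suspensions \cite{LM}. The limit $\epsilon\to0$ is studied in \cite{CNPZ}, and \cite{Z} surveys the subject.

Del\'eage and Mehmood \cite{DM} proved the stability of the travelling waves of \eqref{AR} that are congested at $-\infty$ and free at $+\infty$. They use the integrated variables of Matsumura and Nishihara \cite{MN} and Goodman \cite{G} together with the effective velocity $w$, as Vasseur and Yao \cite{VY} and Dalibard and Perrin \cite{DP} had done for Navier-Stokes systems with pressure. Related weighted energy methods have been developed for the Burgers equation with fast diffusion \cite{LLMN,XMNS}, and recently for the Navier-Stokes equations with singular viscosity \cite{ZLLLM,ZL}. The last two works need a strictly decreasing pressure, so they do not cover \eqref{AR}. We know of no proof of the results of \cite{DM} other than the original one.

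That proof freezes the viscosity at the wave and solves the resulting linear problem by semigroup theory. It then differentiates the equation twice, estimates the commutators and the derivatives of a Taylor remainder, and repeats the nonlinear estimates for differences in order to obtain a contraction. The velocity requires a further weighted estimate.

Here we keep the viscosity $\Phi$ of the solution itself in the principal part. Both the weighted unknown $\eta$ of \cite{DM} and the perturbation of the velocity then solve an equation of the form $\partial_tf-\partial_x(\Phi\partial_xf)=F$. In the $H^1$ estimate for this equation, the only error term involves the Lipschitz constant of $\sqrt\Phi$. When $\gamma\ge1$, this constant is controlled by the dissipation, even though $\Phi$ is unbounded. Moreover, the problem is scalar in mass coordinates. We can therefore carry out all computations for smooth solutions on bounded intervals, and obtain uniqueness from the maximum principle.

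The unknown $\eta$, the energies and the bound \eqref{source} on the source term are due to \cite{DM}, where convex approximations of $|\cdot|$ are also used for the $L^1$ bounds. No result of \cite{DM} is assumed below. We rely on two textbook facts, which are stated in Section \ref{sec:tools}.

The results are given in the next subsection. Section \ref{sec:wave} describes the wave and rewrites the equations. The integrated system is solved in Section \ref{sec:wp}, and Section \ref{sec:stab} returns to the original unknowns.

\subsection{Main results}

As in \cite{DM}, we work with the mass coordinate $x$ and the specific volume $v=1/\rho$. System \eqref{AR} takes the form
\begin{equation}\label{lag}
\partial_tv=\partial_xu,\qquad \partial_tu=\partial_x(\phi_\epsilon(v)\partial_xu),\qquad
\phi_\epsilon(v):=\frac{\epsilon\gamma}{v(v-1)^{\gamma+1}},
\end{equation}
and $w=u-\phi_\epsilon(v)\partial_xv$ does not depend on time. Solutions are understood in the sense of distributions, with $v$ continuous and $v>1$ everywhere.

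Fix $v_+>1$ and $u_->u_+$, and set $s:=(u_--u_+)/(v_+-1)$. The travelling wave is the function of $\xi:=x-st$ given by
\begin{equation}\label{ode}
v_\epsilon'=\frac{s(v_+-v_\epsilon)}{\phi_\epsilon(v_\epsilon)},\qquad v_\epsilon(0)=\frac{1+v_+}2,\qquad u_\epsilon=u_++s(v_+-v_\epsilon).
\end{equation}
The right-hand side of this ODE is $C^1$ on $[1,v_+]$, positive inside and zero at both ends. Hence $v_\epsilon$ is smooth on $\R$ and increases from $1$ to $v_+$. The desired velocity of the wave is the constant $u_+$.

Write $v=v_\epsilon+\partial_xV$ and $w=u_++\partial_xW_0$. The integrated system reduces to
\begin{equation}\label{int}
\partial_tV=\partial_xW_0+\phi_\epsilon(v)\partial_xv-\phi_\epsilon(v_\epsilon)\partial_xv_\epsilon,\qquad V|_{t=0}=V_0 .
\end{equation}
With $\eta:=\partial_xV/(v_\epsilon-1)$, the energies and dissipations are
\begin{equation}\label{energies}
E_0:=\int V^2,\quad D_0:=\int\phi_\epsilon(v_\epsilon)|\partial_xV|^2,\quad
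E_k:=\int|\partial_x^{k-1}\eta|^2,\quad D_k:=\int\phi_\epsilon(v_\epsilon)|\partial_x^k\eta|^2
\end{equation}
for $k=1,2$. Given $T>0$, we measure the data by
\begin{align*}
M:={}&\sum_{k=0}^2\Big(\epsilon^{2k}E_k(0)+\epsilon^{2k-1}\|\sqrt x\,\partial_x^kW_0\|_{L^2(\R_+)}^2\Big)+\|W_0\|_{L^2(\R)}^2\\
&+\Big(\frac T\epsilon\Big)^{1/\gamma}\Big(\epsilon^2\|\partial_xW_0\|_{L^2(\R)}^2+\epsilon^4\|\partial_x^2W_0\|_{L^2(\R)}^2\Big).
\end{align*}
The next three statements correspond to Theorem 1.3, Theorem 1.7 and Corollary 1.8 of \cite{DM}.

\begin{theorem}[Strong solutions of the integrated system]\label{thmA}
There are constants $\delta_0,C>0$, depending only on $s,\gamma,v_+$, with the following property. If $T>0$, $W_0,V_0\in H^2(\R)$ and $M\le\delta_0\epsilon^3$, then \eqref{int} has a unique solution
\[
V\in C([0,T];H^2(\R))\cap L^2(0,T;H^3(\R)).
\]
It satisfies $|\eta|\le1/2$ and
\begin{equation}\label{mainest}
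\sum_{k=0}^2\epsilon^{2k}\Big(\sup_{[0,T]}E_k+\int_0^TD_k\,dt\Big)\le CM\le C\delta_0\epsilon^3 .
\end{equation}
\end{theorem}

Let $L^1_0(\R)$ be the space of integrable functions with zero integral.

\begin{theorem}[Nonlinear stability]\label{thmB}
Let $(u_0,v_0)$ be initial data whose integrated variables $(W_0,V_0)$ satisfy the assumptions of Theorem \ref{thmA}. Suppose that
\[
q_0:=u_0-u_\epsilon|_{t=0}\in H^1(\R)\cap W^{1,1}(\R)\cap L^1_0(\R),\qquad v_0-v_\epsilon|_{t=0}\in L^1_0(\R).
\]
Then \eqref{lag} has a unique solution with these data such that
\[
u-u_\epsilon,\ v-v_\epsilon\in C([0,T];H^1(\R)\cap L^1_0(\R)),\qquad v-v_\epsilon\in L^2(0,T;H^2(\R)).
\]
Moreover,
\begin{align*}
\|(u-u_\epsilon,v-v_\epsilon)\|_{L^\infty(0,T;H^1)}+\|v-v_\epsilon\|_{L^2(0,T;H^2)}&\le C_1\big(\|q_0\|_{H^1}+\sqrt M\big),\\
\|(u-u_\epsilon,v-v_\epsilon)\|_{L^\infty(0,T;L^1)}&\le C_2\big(\|q_0\|_{W^{1,1}}+\|\partial_xV_0\|_{L^1}+\sqrt M\big),
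\end{align*}
where $C_1=C_1(s,\gamma,v_+,\epsilon)$ and $C_2=C_2(s,\gamma,v_+,\epsilon,T)$.
\end{theorem}

\begin{corollary}\label{cor}
If in addition $W_0=0$, the solution exists for all $t\ge0$, estimate \eqref{mainest} holds with $T=+\infty$, and
\[
\lim_{t\to\infty}\ \sup_{x\in\R}\big(|v-v_\epsilon|+|u-u_\epsilon|\big)(t,x)=0 .
\]
\end{corollary}

\begin{remark}
The smallness condition of \cite{DM} has positive constants $c_k(s,\gamma,v_+)$ in front of $E_k(0)$, which only changes $\delta_0$. The further assumptions made there, namely $\partial_xq_0/(v_\epsilon-1)\in L^2$ and $v_0-v_\epsilon\in W^{2,1}\cap H^2$, are not needed.

The $H^1$ bound is stated in \cite{DM} with a constant depending on $\gamma,v_+,T$. This has to be read with $\epsilon$ and the data fixed, as in the proof given there. Indeed, let $\Theta\in C_c^\infty(\R)$ be small, $W_0=0$ and $V_0=\epsilon\Theta(\cdot/\epsilon)$. These data are admissible for all $\epsilon$ and $T$, while $\|\partial_x(v_0-v_\epsilon)\|_{L^2}=\epsilon^{-1/2}\|\Theta''\|_{L^2}$.
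\end{remark}

\section{Properties of the travelling wave and preliminaries}\label{sec:wave}

\subsection{Scaling and behaviour of the profile}

Divide $t,x,V,W_0$ by $\epsilon$, and leave the values of $u,v,\eta$ unchanged. This turns \eqref{lag}--\eqref{int} into the same equations with $\epsilon=1$, and $T$ into $T/\epsilon$. Every term of $M$ and of \eqref{mainest} is divided by $\epsilon^3$. \emph{We therefore assume from now on that $\epsilon=1$.}

Subscripts $t,x$ denote derivatives, and $\|\cdot\|$ is the $L^2$ norm in $x$. We write $A\lesssim B$ if $A\le CB$ with $C=C(s,\gamma,v_+)$, and $A\simeq B$ if also $B\lesssim A$. Let $\phi:=\phi_1$, let $\psi$ be a primitive of $\phi$, and let $(\bar u,\bar v)$ be the wave. Set
\[
\bphi:=\phi(\bar v),\qquad a:=\bar v-1,\qquad b:=s(v_+-\bar v).
\]
The functions $a$ and $b$ are positive and bounded, and \eqref{ode} gives
\begin{equation}\label{ab}
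\bphi\,a_x=b,\qquad a_t=b_x=-sa_x .
\end{equation}
We also write $x^\pm:=\max(\pm x,0)$.

\begin{lemma}\label{lem:wave}
We have $a\bphi\simeq a^{-\gamma}\simeq1+\xi^-$ and
\begin{equation}\label{wave}
1\lesssim a^{-2}\lesssim\bphi\lesssim1+\xi^2,\qquad |\bphi_x|\lesssim\bphi^{1/2},\qquad a_x+|a_{xx}|\lesssim a^2b,\qquad \int_\R\frac{b^2}{\bphi}\,dx\lesssim1 .
\end{equation}
Furthermore,
\begin{equation}\label{source}
\int_0^TS\,dt\lesssim M,\qquad\text{where}\quad S(t):=\int\Big(\frac{W_0^2}{\bphi}+\frac{|W_0'|^2+|W_0''|^2}{a^2\bphi}\Big)dx .
\end{equation}
\end{lemma}

\begin{proof}
By definition $\bphi\simeq a^{-\gamma-1}$. For $\xi\ge0$ we have $a\simeq1$, and for $\xi\le0$ we have $-(a^{-\gamma})_x=b\bar v\simeq1$. This proves the first claim and, since $\gamma\ge1$, the first chain in \eqref{wave}. Next, $|\phi'(\bar v)|\lesssim\bphi/a$, so that $|\bphi_x|\lesssim b/a\lesssim\bphi^{1/2}$. The rest of \eqref{wave} follows from
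\[
a_x=b/\bphi,\qquad a_{xx}=-(s+\bphi_x)a_x/\bphi,\qquad b^2/\bphi=ba_x .
\]
Now fix $x$. The set of $t>0$ for which $\xi>0$ has measure $x^+/s$. Since $1/\bphi\simeq(1+\xi^-)^{-1-1/\gamma}$ and $1/(a^2\bphi)\simeq(1+\xi^-)^{-1+1/\gamma}$, we get
\[
\int_0^T\frac{dt}{\bphi}\lesssim x^++1,\qquad
\int_0^T\frac{dt}{a^2\bphi}\lesssim x^++\int_0^{sT}y^{-1+1/\gamma}dy\lesssim x^++T^{1/\gamma}.
\]
Fubini's theorem gives \eqref{source}.
\end{proof}

\subsection{Reformulation of the equations}\label{sec:reform}

Define
\[
\Phi:=\phi(v),\qquad z:=\psi(v)-\psi(\bar v),\qquad U:=z+W_0,
\]
so that \eqref{int} reads $V_t=U_x$. Recall that $v-\bar v=V_x=a\eta$.

The estimates will be proved on $I_n:=(-n,n)$, $n\ge1$, with constants independent of $n$. We take $W_0\in C_c^\infty(I_n)$ and consider a function $V$, smooth on $[0,T_*]\times\overline{I_n}$, such that
\begin{equation}\label{setting}
V_t=U_x,\qquad V_x=0\ \text{ on }\partial I_n,\qquad \sup_{[0,T_*]}\|\eta\|_{H^1(I_n)}\le\delta_1 .
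\end{equation}
The constant $\delta_1\le1/2$ will be fixed in Proposition \ref{prop:apriori}. In this setting all integrals in $x$, including those in \eqref{energies}, are taken over $I_n$. We put $E:=E_0+E_1+E_2$ and $D:=D_0+D_1+D_2$. Note that $\eta=U=0$ on $\partial I_n$, that $|\eta|\le\|\eta\|_{H^1}\le1/2$, and that by \eqref{wave}
\begin{equation}\label{low}
\|\eta\|^2\lesssim D_0,\qquad \|\eta_x\|^2\lesssim D_1 .
\end{equation}
Since $\phi\simeq\bphi$ between $\bar v$ and $v$, we also have
\begin{equation}\label{comp}
\Phi\simeq\bphi,\qquad zV_x\simeq\bphi V_x^2 .
\end{equation}

\begin{lemma}\label{lem:eq}
Assume \eqref{setting}. Then
\begin{equation}\label{lip}
\Phi_x^2\lesssim(1+D)\,\Phi ,
\end{equation}
and $\eta$ and $U$ solve
\begin{align}
\eta_t-(\Phi\eta_x)_x&=\frac{r+W_0''}a,&&\text{with}\quad |r|\lesssim|V_x|+|\eta_x|,\label{eqeta}\\
U_t-\Phi U_{xx}&=g,&&\text{with}\quad |g|\lesssim|\eta|,\quad\int\frac{\bphi}{b^2}\,(g_x^2+g_{xx}^2)\lesssim D.\label{eqU}
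\end{align}
\end{lemma}

\begin{proof}
We have $\Phi=\bphi(1+G)$, where
\[
G:=\frac{1+a}{(1+a+a\eta)(1+\eta)^{\gamma+1}}-1 .
\]
This is a smooth function of $(a,\eta)\in[0,v_+-1]\times[-\frac12,\frac12]$ which vanishes for $\eta=0$. Its derivatives with respect to $a$ are therefore $O(|\eta|)$. Since $(a_x+|a_{xx}|)|\eta|\lesssim|V_x|$, the chain rule gives
\begin{equation}\label{G}
|G|\lesssim|\eta|,\qquad|G_x|\lesssim|V_x|+|\eta_x|,\qquad|G_{xx}|\lesssim|V_x|+|\eta_x|+\eta_x^2+|\eta_{xx}| .
\end{equation}
By \eqref{wave}, $\bphi^{1/2}$ is Lipschitz, so the Sobolev inequality yields
\begin{equation}\label{sob}
\sup_x\,\bphi\,\eta_x^2\lesssim\|\bphi^{1/2}\eta_x\|_{H^1}^2\lesssim D .
\end{equation}
Now $v_x=a\eta_x+a_x(1+\eta)$ and $|\phi'(v)|\lesssim\bphi/a$. Hence $|\Phi_x|\lesssim\bphi|\eta_x|+1/a$, and \eqref{lip} follows from \eqref{sob} and \eqref{wave}.

Next, by \eqref{ab},
\begin{equation}\label{zx}
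z_x=\Phi v_x-b=a\Phi\eta_x+K,\qquad K:=b\,(\eta+G+\eta G).
\end{equation}
Inserting this in $(a\eta)_t=z_{xx}+W_0''$ gives the equation in \eqref{eqeta}, with $r=a_x\Phi\eta_x+K_x+sa_x\eta$. The bound on $r$ follows from $a_x\Phi\lesssim1$ and \eqref{G}.

Finally, $v_t=a_t+U_{xx}$ and $U_t=\Phi v_t-\bphi a_t$. This gives the equation in \eqref{eqU}, with $g=(\Phi-\bphi)a_t=-sbG$. As $|b_x|+|b_{xx}|\lesssim a^2b$, we deduce from \eqref{G} that $|g|\lesssim|\eta|$ and
\[
|g_x|+|g_{xx}|\lesssim b\,\big(|V_x|+|\eta_x|+\eta_x^2+|\eta_{xx}|\big).
\]
It remains to note that $\int\bphi\,\eta_x^4\lesssim D\|\eta_x\|^2\le D$ by \eqref{sob}.
\end{proof}

\subsection{Classical tools}\label{sec:tools}

We use the following two results without proof.
\begin{itemize}
\item[(A)] \cite[Theorems V.6.1 and IV.5.2]{LSU} Let $I$ be a bounded interval. Consider either $v_t=(\beta(v)v_x)_x+f(x)$, where $f\in C^\infty(\overline I)$ and $\beta\in C^\infty(\R)$ is positive and constant outside a compact set, or $Z_t=\beta(t,x)Z_{xx}$, where $\beta\in C^\infty([0,T]\times\overline I)$ is positive. For smooth initial and Dirichlet data satisfying the compatibility conditions of every order, there is a solution in $C^\infty([0,T]\times\overline I)$.
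\item[(B)] \cite[Chapter III, Lemma 1.2]{T} Let $\mathcal V\subset L^2(\R)\subset\mathcal V'$, where the Hilbert space $\mathcal V$ is densely and continuously embedded. If $f\in L^2(0,T;\mathcal V)$ and $f_t\in L^2(0,T;\mathcal V')$, then $f\in C([0,T];L^2(\R))$ and $\frac d{dt}\|f\|^2=2\langle f_t,f\rangle$.
\end{itemize}

Fix $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set $\chi_R:=\chi(\cdot/R)$ for $R\ge1$. By \eqref{wave}, at $t=0$ the three functions
\begin{equation}\label{cut}
\bphi^{1/2}\chi_R',\qquad \chi_R'/a,\qquad (\chi_R'/a)_x
\end{equation}
are bounded uniformly in $R$. They vanish on $[-R,R]$.

\begin{lemma}\label{lem:cont}
Suppose that $f_t=J_x$ on $(0,T)\times\R$ and that $\int_0^T\!\int_\R(f^2+\bphi f_x^2+J^2/\bphi)<\infty$. Then $f\in C([0,T];L^2(\R))$. If these assumptions hold with $T=+\infty$, then $\|f(t)\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
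Let $\mathcal V:=\{h\in L^2:\bphi(0,\cdot)^{1/2}h_x\in L^2\}$. By \eqref{cut}, $\chi_Rh\to h$ in $\mathcal V$ for each $h\in\mathcal V$, so test functions are dense in $\mathcal V$. Since $\log\bphi$ is Lipschitz in $\xi$, the weights $\bphi(t,\cdot)$ and $\bphi(0,\cdot)$ are comparable on bounded time intervals. Thus (B) applies, and $\frac d{dt}\|f\|^2=-2\int Jf_x$. If $T=+\infty$, then $\|f\|^2$ and its derivative are both integrable on $\R_+$, so $\|f\|^2\to0$.
\end{proof}

Define $\theta\in C^2(\R)$ by $\theta''=(1-|x|)^+$, $\theta(0)=1$ and $\theta'(0)=0$. Then $\theta\simeq1+|x|$. Because $\theta$ is affine outside $[-1,1]$, the next lemma needs no bound on the coefficient there.

\begin{lemma}\label{lem:max}
Let $Z\in C^{1,2}([0,T]\times\overline{I_n})$ solve $Z_t=\beta Z_{xx}$, where $\beta>0$ everywhere and $\beta<\Lambda$ for $|x|\le1$. Let $\kappa>0$. If $|Z|\le\kappa\theta$ for $t=0$ and for $x=\pm n$, then $|Z|\le\kappa(\theta+\Lambda t)$ everywhere.
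\end{lemma}

\begin{proof}
The function $Y:=\pm Z-\kappa(\theta+\Lambda t)$ satisfies $Y_t-\beta Y_{xx}=\kappa(\beta\theta''-\Lambda)<0$. Hence its maximum cannot be attained in $(0,T]\times I_n$.
\end{proof}

\section{Well-posedness of the integrated system}\label{sec:wp}

\subsection{The energy estimate}

The following lemma will be applied first to $\eta$ and then to the velocity.

\begin{lemma}\label{lem:H1}
Assume \eqref{setting}. Let $f$ be a smooth solution of $f_t-(\Phi f_x)_x=F$, with either $f=0$ or $f_x=0$ on $\partial I_n$. Then
\begin{align}
\frac12\frac d{dt}\|f\|^2+\int\Phi f_x^2&=\int Ff,\label{L2}\\
\frac d{dt}\|f_x\|^2+\int\Big(\Phi f_{xx}^2+\frac{f_t^2}\Phi\Big)&\lesssim(1+D)\|f_x\|^2+\int\frac{F^2}{\bphi}.\label{H1}
\end{align}
\end{lemma}

\begin{proof}
Multiplying by $f$ gives \eqref{L2}. Since $\frac d{dt}\|f_x\|^2=-2\int f_tf_{xx}$, the left-hand side of \eqref{H1} equals
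\[
\int\frac{(f_t-\Phi f_{xx})^2}\Phi=\int\frac{(\Phi_xf_x+F)^2}\Phi .
\]
We conclude by \eqref{lip} and \eqref{comp}.
\end{proof}

\begin{proposition}\label{prop:apriori}
There is $\delta_1=\delta_1(s,\gamma,v_+)\in(0,\frac12]$ such that \eqref{setting} implies
\begin{equation}\label{apriori}
\sup_{[0,T_*]}E+\int_0^{T_*}\!D\,dt+\sum_{k=0}^2\int_0^{T_*}\!\!\int\Big(\bphi\,|\partial_x^{k+1}V|^2+\frac{|\partial_x^kU|^2}{\bphi}\Big)\lesssim m:=E(0)+\int_0^{T_*}\!S\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Multiply $V_t=U_x$ by $V$, and apply Lemma \ref{lem:H1} to \eqref{eqeta}. Using $a^{-2}\lesssim\bphi$, $a_x\lesssim a^2$ and \eqref{low}, we find
\begin{align*}
\frac12\frac d{dt}\|V\|^2+\int zV_x&=-\int W_0V_x\le\sqrt{SD_0},\\
\frac12\frac d{dt}\|\eta\|^2+\int\Phi\eta_x^2&=\int\frac{rV_x}{a^2}-\int\frac{W_0'}a\Big(\eta_x-\frac{a_x}{a^2}V_x\Big)
\lesssim\big(\sqrt{D_0}+\sqrt S\big)\big(\sqrt{D_0}+\sqrt{D_1}\big),\\
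\frac d{dt}\|\eta_x\|^2+\int\Big(\Phi\eta_{xx}^2+\frac{\eta_t^2}\Phi\Big)&\lesssim(1+D)\|\eta_x\|^2+\|r\|^2+S\lesssim D_0+D_1+S+\delta_1^2D_2 .
\end{align*}
By \eqref{comp}, the integrals on the left control $D_0$, $D_1$ and $D_2$ respectively. We choose $\delta_1$ so that the term $\delta_1^2D_2$ is absorbed. Applying Young's inequality and integrating the three lines in time, one after the other, we obtain
\[
\sup_{[0,T_*]}E+\int_0^{T_*}\Big(D+\int\frac{\eta_t^2}{\bphi}\Big)dt\lesssim m .
\]
This also bounds the sum in \eqref{apriori}. Indeed, $V_x=a\eta$ gives $|V_{xx}|+|V_{xxx}|\lesssim|V_x|+|\eta_x|+|\eta_{xx}|$, while \eqref{comp}, \eqref{zx} and $U_{xx}=(a\eta)_t$ give
\[
|U|\lesssim\bphi|V_x|+|W_0|,\qquad|U_x|\lesssim\bphi|\eta_x|+|\eta|+|W_0'|,\qquad|U_{xx}|\lesssim|\eta_t|+|\eta| .\qedhere
\]
\end{proof}

\subsection{Construction of strong solutions}\label{sec:exist}

We prove the existence part of Theorem \ref{thmA}. We may assume $M>0$, since otherwise $V=0$ is a solution.

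\emph{Approximation of the data.} Write $\eta_0:=V_0'/a$, with $a$ taken at $t=0$. We have $(\chi_RV_0)'/a=\chi_R\eta_0+(\chi_R'/a)V_0$, which tends to $\eta_0$ in $H^1$ by \eqref{cut}. Cutting off and mollifying, we thus find $V_0^n,W_0^n\in C_c^\infty(I_n)$ such that
\[
V_0^n\to V_0\ \text{ in }L^2,\qquad\eta_0^n:=(V_0^n)'/a\to\eta_0\ \text{ in }H^1,\qquad W_0^n\to W_0\ \text{ in }H^2 .
\]
The weights in $S$ are bounded and $T$ is finite. By \eqref{source}, these data therefore satisfy $E(0)+\int_0^TS\,dt\lesssim M$ for all large $n$. We only consider such $n$.

\emph{Solution on $I_n$.} Let $a_n>0$ be the minimum of $a$ on $[0,T]\times\overline{I_n}$. Choose $\beta_n$ as in (A) with $\beta_n=\phi$ on $[1+a_n/2,2v_+]$, and consider
\[
v^n_t=(\beta_n(v^n)v^n_x)_x+(W_0^n)'',\qquad v^n=\bar v\ \text{ on }\partial I_n,\qquad v^n|_{t=0}=\bar v|_{t=0}+(V_0^n)'.
\]
Near the corners, the data and the source term are those of the exact solution $\bar v$. All compatibility conditions therefore hold, and (A) provides a smooth solution on $[0,T]$.

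Let $\eta^n:=(v^n-\bar v)/a$. For small $\delta_0$ we have $\|\eta_0^n\|_{H^1}<\delta_1$. Let $T_*\le T$ be the largest time up to which $\|\eta^n\|_{H^1}\le\delta_1$. On $[0,T_*]$ we have $|\eta^n|\le1/2$, hence $\beta_n(v^n)=\phi(v^n)$. Set
\[
U^n:=\psi(v^n)-\psi(\bar v)+W_0^n,\qquad V^n:=V_0^n+\int_0^tU^n_x\,d\tau .
\]
Then $V^n_x=v^n-\bar v$, so $V^n$ satisfies \eqref{setting}. Proposition \ref{prop:apriori} gives $\|\eta^n\|_{H^1}^2\le CM\le\delta_1^2/4$ on $[0,T_*]$, once $\delta_0\le1$ is small enough. By continuity $T_*=T$, and \eqref{apriori} holds on $[0,T]$ with $m\lesssim M$.

\emph{The limit $n\to\infty$.} On any bounded interval, \eqref{apriori} bounds $V^n$ in $L^\infty(0,T;H^2)$ and $V^n_t=U^n_x$ in $L^2(0,T;H^1)$. By the Arzel\`a--Ascoli theorem, a subsequence of $(V^n,V^n_x)$ converges to some $(V,V_x)$, locally uniformly on $[0,T]\times\R$. Then $|\eta|\le1/2$ and $U^n\to U$ locally uniformly, so $V$ solves \eqref{int}. By weak lower semicontinuity, $V$ satisfies \eqref{apriori} on $(0,T)\times\R$ with $M$ on the right-hand side. This gives \eqref{mainest} and $V\in L^2(0,T;H^3)$. Lemma \ref{lem:cont}, with $f=\partial_x^kV$ and $J=\partial_x^kU$ for $k=0,1,2$, gives $V\in C([0,T];H^2)$.

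\subsection{Uniqueness}

We integrate the equation in time, a device that goes back to Oleinik's uniqueness proof for filtration equations \cite{OKC}. Let $V^1,V^2\in C([0,T];H^2)$ solve \eqref{int} with the same data. No smallness is assumed. Set
\[
Z:=\int_0^t\big(\psi(v^1)-\psi(v^2)\big)\,d\tau .
\]
Then $Z_x=V^1-V^2$ and $Z_{xx}=v^1-v^2$. Hence $Z$ is a classical solution of $Z_t=\beta Z_{xx}$, where $\beta:=\int_0^1\phi(v^2+y(v^1-v^2))\,dy$ is positive and continuous. Moreover, $Z|_{t=0}=0$ and
\[
|Z(t,x)|\le|Z(t,0)|+|x|^{1/2}\,\|(V^1-V^2)(t)\| .
\]
Lemma \ref{lem:max} thus applies on $I_n$ with $\kappa=O(n^{-1/2})$ and $\Lambda$ independent of $n$. Letting $n\to\infty$ gives $Z=0$, so $V^1=V^2$. Theorem \ref{thmA} is proved.\qed

\begin{remark}
The smallness of $W_0$ was used only through $\int_0^TS\,dt$, which is also $\lesssim T\|W_0\|_{H^2}^2$. This gives the variant without the weight $\sqrt x$ in \cite[Remark 1.5]{DM}.
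\end{remark}

\section{Asymptotic stability of the wave}\label{sec:stab}

We now assume the hypotheses of Theorem \ref{thmB}. Let $V$ be given by Theorem \ref{thmA}, and set
\[
q:=V_t=U_x,\qquad u:=\bar u+q,\qquad v:=\bar v+V_x .
\]
Since $\bar u=u_++\psi(\bar v)_x$, we have $u=u_++W_0'+\psi(v)_x$. In particular $U_x|_{t=0}=q_0$.

\subsection{The velocity in \texorpdfstring{$H^1$}{H1}}

The functions $U^n_x|_{t=0}$ of Section \ref{sec:exist} need not be bounded in $H^1$, so we first correct them. As $q_0$ has zero integral, there are $P_0^n\in C_c^\infty(I_n)$ with $(P_0^n)'\to q_0$ in $H^1\cap W^{1,1}$. Let $\Phi^n,g^n$ be the coefficients of \eqref{eqU} for $V^n$. By (A), there is a smooth solution of
\[
Z^n_t=\Phi^nZ^n_{xx},\qquad Z^n=0\ \text{ on }\partial I_n,\qquad Z^n|_{t=0}=P_0^n-U^n|_{t=0}\in C_c^\infty(I_n).
\]
The function $U|_{t=0}$ is the primitive of $q_0$ that vanishes at $+\infty$. Hence, at $t=0$,
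\[
|Z^n|\le|P_0^n-U|+|U-U^n|\lesssim\|(P_0^n)'-q_0\|_{L^1}+|W_0^n-W_0|+a\bphi\,|\eta_0^n-\eta_0| .
\]
Since $a\bphi\lesssim\theta$ at $t=0$, this is at most $\kappa_n\theta$ with $\kappa_n\to0$. As $\Phi^n\simeq\bphi$, Lemma \ref{lem:max} shows that $Z^n\to0$ locally uniformly. Therefore $q^n:=(U^n+Z^n)_x$ tends to $q$ in distributions.

The sum $U^n+Z^n$ solves the equation in \eqref{eqU}. It vanishes on $\partial I_n$, and so does $g^n$. Consequently
\begin{equation}\label{eqq}
q^n_t-(\Phi^nq^n_x)_x=g^n_x,\qquad q^n_x=0\ \text{ on }\partial I_n,\qquad q^n|_{t=0}=(P_0^n)',\qquad\int_{I_n}q^n=0 .
\end{equation}
We omit the index $n$ in the differential inequalities below. Lemma \ref{lem:H1}, with \eqref{eqU} and \eqref{low}, gives
\begin{align*}
\frac12\frac d{dt}\|q\|^2+\int\Phi q_x^2&=-\int gq_x\lesssim\sqrt D\,\|q_x\|,\\
\frac d{dt}\|q_x\|^2+\int\Big(\Phi q_{xx}^2+\frac{q_t^2}\Phi\Big)&\lesssim D\|q_x\|^2+\big(\|q_x\|^2+D\big).
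\end{align*}
Recall that $\Phi\gtrsim1$ and $\int_0^TD\,dt\lesssim M\le1$. The first line bounds $\sup\|q\|^2$ and $\int_0^T\!\int\Phi q_x^2$, hence also the time integral of the last bracket. We then apply Gronwall's lemma to the second line. For large $n$, the result is
\begin{equation}\label{qH1}
\sup_{[0,T]}\|q^n\|_{H^1}^2+\int_0^T\!\!\int\Big(\bphi\,|q^n_x|^2+\bphi\,|q^n_{xx}|^2+\frac{|q^n_t|^2}{\bphi}\Big)\lesssim\|q_0\|_{H^1}^2+M .
\end{equation}
By the Arzel\`a--Ascoli theorem, $q^n\to q$ locally uniformly on $[0,T]\times\R$, and $q$ satisfies \eqref{qH1} as well. Lemma \ref{lem:cont}, with $f=q_x$ and $J=q_t$, shows that $q_x\in C([0,T];L^2)$.

\subsection{Bounds in \texorpdfstring{$L^1$}{L1}}

For $\sigma>0$ and $R\ge1$, let
\[
j(y):=\sqrt{y^2+\sigma^2},\qquad\omega(x):=\frac{1+x^2}{R^2+x^2}.
\]
Then $|j'|\le1$, $j'(0)=0$, $j''>0$ and $y^2j''(y)\le\sigma$. Multiply \eqref{eqq} by $\omega j'(q)$, multiply its $x$-derivative by $j'(q_x)$, and integrate by parts on $I_n$:
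\begin{align}
\frac d{dt}\int\omega j(q)&\le-\int\Phi\omega'\,\partial_xj(q)+\int\omega|g_x|\le\int(\Phi\omega')_x\,j(q)+\int\omega|g_x|,\label{kato1}\\
\frac d{dt}\int j(q_x)&\le-\int j''(q_x)\big(\Phi q_{xx}^2+\Phi_xq_xq_{xx}\big)+\int|g_{xx}|\le\frac\sigma4\int\frac{\Phi_x^2}\Phi+\int|g_{xx}|.\label{kato2}
\end{align}
In \eqref{kato1} we dropped the term $-[\Phi\omega'j(q)]_{-n}^n$, which is nonpositive because $x\omega'\ge0$. By \eqref{eqU} and the Cauchy--Schwarz inequality,
\[
\int_0^T\!\!\int\omega\,(|g_x|+|g_{xx}|)\lesssim\sqrt{MN_R},\qquad N_R:=\int_0^T\!\!\int_\R\frac{\omega^2b^2}{\bphi}.
\]
By \eqref{wave} we have $N_1\lesssim T$, and $N_R\to0$ as $R\to\infty$ by dominated convergence.

Take first $R=1$, so that $\omega=1$. Integrating \eqref{kato1} and \eqref{kato2} in time, and letting $\sigma\to0$ and then $n\to\infty$, we obtain
\begin{equation}\label{qL1}
\sup_{[0,T]}\|q\|_{W^{1,1}(\R)}\le\|q_0\|_{W^{1,1}(\R)}+C\sqrt{MT}.
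\end{equation}

Large values of $R$ show that no mass escapes to infinity. We have $|\omega'|\le2\omega/\sqrt{1+x^2}$ and $|\omega''|\le6\omega/(1+x^2)$. With \eqref{wave} and \eqref{lip}, this gives $|(\Phi\omega')_x|\le C_T(1+D)\omega$, where $C_T$ is independent of $n$ and $R$. Moreover, $\omega\ge1/2$ for $|x|\ge R$. Extend $q^n$ by zero outside $I_n$. Gronwall's lemma in \eqref{kato1}, followed by $\sigma\to0$, yields
\[
\limsup_{n\to\infty}\ \sup_{[0,T]}\int_{|x|\ge R}|q^n|\le C_T\Big(\int_\R\omega|q_0|+\sqrt{MN_R}\Big),
\]
and the right-hand side tends to $0$ as $R\to\infty$. Together with the locally uniform convergence, this shows that $q^n\to q$ in $C([0,T];L^1(\R))$. By \eqref{eqq}, we conclude that $q\in C([0,T];L^1_0(\R))$.

\subsection{End of the proofs of Theorem \ref{thmB} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thmB}]
The function $q=u-\bar u$ is bounded and continuous in time with values in $L^1$, hence also with values in $L^2$. As $q_x\in C([0,T];L^2)$, we get $q\in C([0,T];H^1\cap L^1_0)$. By Theorem \ref{thmA}, $v-\bar v=V_x$ lies in $C([0,T];H^1)\cap L^2(0,T;H^2)$. By \eqref{qL1}, the function
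\[
V_x=V_0'+\int_0^tq_x\,d\tau
\]
is also Lipschitz in time with values in $L^1$. Its integral vanishes because $V(t)\in H^1(\R)$. The two estimates of the theorem follow from this formula and from \eqref{apriori}, \eqref{qH1} and \eqref{qL1}.

Now let $(u,v)$ be any pair in the class of the theorem, with data $(u_0,v_0)$ and $v_t=u_x$. The chain rule gives $\psi(v)_t=\phi(v)u_x$. The second equation of \eqref{lag} is therefore equivalent to $\partial_t(u-\psi(v)_x)=0$, that is, to $u-\bar u=U_x$. It follows that the pair constructed above solves \eqref{lag}. Conversely, if $(u,v)$ is a solution, then $V:=V_0+\int_0^t(u-\bar u)\,d\tau$ satisfies $V_x=v-\bar v$ and $V_t=U_x$. It belongs to the class of Theorem \ref{thmA}, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
When $W_0=0$, the quantity $M$ does not depend on $T$. By uniqueness, the solutions on the intervals $[0,T]$ define a solution on $\R_+$. The constants in \eqref{mainest}, \eqref{apriori} and \eqref{qH1} do not depend on $T$ either, so $V$ and $q$ satisfy these bounds with $T=+\infty$. Lemma \ref{lem:cont}, applied to $(f,J)=(V_x,U_x)$ and to $(f,J)=(q_x,q_t)$, gives $\|V_x(t)\|+\|q_x(t)\|\to0$. Since $\|V_{xx}\|$ and $\|q\|$ remain bounded,
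\[
\|v-\bar v\|_{L^\infty}^2+\|u-\bar u\|_{L^\infty}^2\le\|V_x\|\,\|V_{xx}\|+\|q\|\,\|q_x\|\longrightarrow0\qquad\text{as }t\to\infty.\qedhere
\]
\end{proof}

\end{document}
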